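\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\PP}{{\mathcal P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{An elementary proof of the Lempert theorem for the tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Edigarian, Kosi\'nski and Zwonek that the Carath\'eodory distance and the Lempert function of the tetrablock coincide. The proof rests on the Schwarz--Pick lemma and on fixed points of M\"obius maps. It uses no version of Lempert's theorem and no description of complex geodesics.
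\end{abstract}

\maketitle

\section{Introduction and main results}

The \emph{tetrablock} was introduced by Abouhajar, White and Young in connection with a problem of control theory. It is the domain
\begin{equation}\label{eq:E}
\EE:=\{z\in\CC^3:\ 1-z_1\zeta-z_2\eta+z_3\zeta\eta\neq0\ \text{ for all }\zeta,\eta\in\overline\DD\},
\end{equation}
where $\DD$ is the unit disc. Equivalently, $\EE$ consists of the points $(a_{11},a_{22},\det A)$, where $A=(a_{jk})$ runs over the $2\times2$ matrices of operator norm less than one (see \cite{AWY}, Definition~1.1 and Theorem~2.2).

It was shown in \cite{AWY} that the Carath\'eodory distance $c_\EE$ and the Lempert function $\tilde k_\EE$ agree when one of the two points is the origin. The general case was settled by Edigarian, Kosi\'nski and Zwonek. Our aim is to give a simpler proof of their result.

\begin{thm}[\cite{EKZ}]\label{thm:main}
For all $x,y\in\EE$ we have $c_\EE(x,y)=\tilde k_\EE(x,y)$.
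\end{thm}

Lempert's theorem for convex domains \cite{Lem1} does not apply here, because $\EE$ has no exhaustion by domains biholomorphic to convex ones (a separate result of \cite{EKZ}). Two proofs of Theorem~\ref{thm:main} are known to us. The original one lifts an extremal disc to a Cartan domain and examines the possible lifts case by case. It depends on the form of the geodesics of Cartan domains, on the boundary behaviour of extremal discs and on the corresponding theorem for the symmetrized bidisc \cite{AY}. The second proof is due to Edigarian \cite{Edi} and also covers the pentablock and the hexablock. As Pflug and Zwonek \cite{PZ} did for the symmetrized bidisc, it constructs an exhaustion by strongly linearly convex domains. It then invokes Lempert's deep theorem for that class (see \cite{Lem2}, \cite{KW}).

The proof below needs none of these results. It starts from \eqref{eq:E}, and its tools are the Schwarz--Pick lemma, the theorems of Rouch\'e and Montel, and the implicit function theorem. For $z\in\EE$ and a holomorphic $b:\DD\to\overline\DD$, let $F_b(z)$ and $G_b(z)$ be the solutions $\zeta\in\DD$ of
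\begin{equation}\label{eq:FG}
\zeta=\frac{z_1-z_3b(\zeta)}{1-z_2b(\zeta)}\qquad\text{and}\qquad
\zeta=\frac{z_2-z_3b(\zeta)}{1-z_1b(\zeta)},
\end{equation}
respectively. We shall see that this defines functions $F_b,G_b\in\OO(\EE,\DD)$. We obtain Theorem~\ref{thm:main} in the following more precise form.

\begin{thm}\label{thm:formula}
For all $x,y\in\EE$,
$$
c_\EE(x,y)=\tilde k_\EE(x,y)=\max_b\,\max\{p(F_b(x),F_b(y)),\ p(G_b(x),G_b(y))\},
$$
where $p$ is the Poincar\'e distance. The maximum is attained at some $b$ which is either a unimodular constant or an automorphism of $\DD$.
\end{thm}

In particular, by the Schwarz--Pick lemma, every extremal disc for $\tilde k_\EE$ has one of the functions $F_b$, $G_b$ as a left inverse, up to an automorphism of $\DD$.

Several ingredients come from earlier work. For constant $b$ the functions \eqref{eq:FG} are those of \cite{AWY}. For $b\in\Aut(\DD)$ they are the left inverses constructed by means of Rouch\'e's theorem in \cite{EKZ}, so Theorem~\ref{thm:formula} is implicit in that paper. The plan of solving the Carath\'eodory problem first and building a disc from its solution is that of Agler \cite{Agl} and of Agler and Young \cite{AY}, who carry it out with operator theory. Edigarian and Zwonek \cite{EZ} observed that a first variation along a geodesic produces a quadratic polynomial, and the discs of Section~\ref{sec:infty} are a half-plane form of discs found there. What we add is a direct passage from the maximality of $b$ to the disc, by way of Lemmas~\ref{lem:contr} and~\ref{lem:cone}.

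\section{Definitions and preliminary considerations}

For a domain $D\subset\CC^n$ and $x,y\in D$ one puts
\begin{align*}
c_D(x,y)&:=\sup\{p(F(x),F(y)):\ F\in\OO(D,\DD)\},\\
\tilde k_D(x,y)&:=\inf\{p(\zeta,\eta):\ f\in\OO(\DD,D),\ f(\zeta)=x,\ f(\eta)=y\}.
\end{align*}
Both functions are invariant under biholomorphisms, and $c_D\le\tilde k_D$.

The formulas are shorter if $\DD$ is replaced by the upper half-plane $\HH$. We put $\widehat\HH:=\HH\cup\RR\cup\{\infty\}$ and keep the letter $p$ for the Poincar\'e distance of $\HH$. Recall that $p(s,t)$ is a strictly increasing function of $|s-t|^2/(\im s\,\im t)$. By the Schwarz--Pick lemma, a pair $(s,t)\in\HH^2$ can be mapped to $(s',t')\in\HH^2$ by an element of $\OO(\HH,\HH)$ if and only if $p(s',t')\le p(s,t)$.

We first transfer the tetrablock to this setting. A polynomial of degree at most one in each of two variables is a bilinear form in homogeneous coordinates. So it has a zero set in the product of two Riemann spheres, and M\"obius substitutions in the two variables act linearly and invertibly on its coefficients. By \eqref{eq:E}, $\EE$ is the set of such polynomials, taken up to a constant factor, which have no zero in $\overline\DD^2$. Let $T(s):=(s-i)/(s+i)$. The substitution $\eta=T(s)$, $\zeta=T(t)$ turns them into the polynomials with no zero in $\widehat\HH^2$. These do not vanish at $(\infty,\infty)$, so each is proportional to exactly one
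$$
Q_z(s,t):=(s+z_2)(t+z_1)-z_3,\qquad z\in\CC^3.
$$
Hence a projective transformation maps $\EE$ biholomorphically onto
$$
\Omega:=\{z\in\CC^3:\ Q_z\text{ has no zero in }\widehat\HH^2\}.
$$

Solving $Q_z(s,t)=0$ gives $t=-\phi_z(s)$, or $s=-\psi_z(t)$, where
$$
\phi_z(s):=z_1-\frac{z_3}{s+z_2},\qquad \psi_z(t):=z_2-\frac{z_3}{t+z_1}.
$$
There is no zero in $\widehat\HH\times\{\infty\}$ exactly when $z_2\in\HH$. Thus $z\in\Omega$ if and only if $z_2\in\HH$ and $\phi_z(\widehat\HH)\subset\HH$. For $z_2\in\HH$ the set $\phi_z(\widehat\HH)$ is the closed disc with centre $z_1+iz_3/(2\im z_2)$ and radius $|z_3|/(2\im z_2)$. Therefore
\begin{equation}\label{eq:Omega}
\Omega=\{z\in\HH\times\HH\times\CC:\ |z_3|-\re z_3<2\im z_1\im z_2\}.
\end{equation}

The interchange of $z_1$ and $z_2$ is an automorphism of $\Omega$ which interchanges $\phi_z$ and $\psi_z$. Further, for $m\in\Aut(\HH)$ define $m^*\in\Aut(\HH)$ by $m^*(t):=-m^{-1}(-t)$. If $m,n\in\Aut(\HH)$, then substituting $(n(s),m^*(t))$ for $(s,t)$ in $Q_z$ gives an automorphism $z\mapsto z'$ of $\Omega$ with
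\begin{equation}\label{eq:aut}
\phi_{z'}=m\circ\phi_z\circ n,\qquad \psi_{z'}=n^*\circ\psi_z\circ m^*.
\end{equation}

Let $\BB$ consist of $\OO(\HH,\HH)$ and of the constants from $\RR\cup\{\infty\}$. It corresponds under $T$ to the set of holomorphic maps $\DD\to\overline\DD$, so it is compact by Montel's theorem.

\begin{lemma}\label{lem:fix}
For $z\in\Omega$ and $b\in\BB$, the maps $\phi_z\circ b$ and $\psi_z\circ b$ have unique fixed points in $\HH$, denoted by $F_b(z)$ and $G_b(z)$. They are holomorphic in $z$ and continuous in $b$.
\end{lemma}

\begin{proof}
The map $g:=T\circ\phi_z\circ b\circ T^{-1}$ sends $\DD$ into a compact subset of $\DD$. By Rouch\'e's theorem on circles of radius close to $1$, the function $\zeta-g(\zeta)$ has exactly one zero in $\DD$, and this zero is simple. So $F_b$ is well defined, and it is holomorphic by the implicit function theorem. If $b_j\to b$, then the points $F_{b_j}(z)$ stay in the compact set $\phi_z(\widehat\HH)\subset\HH$, and each of their limit points is fixed by $\phi_z\circ b$. Hence $F_{b_j}(z)\to F_b(z)$. The same applies to $G_b$.
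\end{proof}

Since $T(-t)=1/T(t)$, conjugation by $T$ turns these fixed point equations into the equations \eqref{eq:FG} for the corresponding point of $\EE$. For $x,y\in\Omega$ put
$$
\delta(x,y):=\max_{b\in\BB}\,\max\{p(F_b(x),F_b(y)),\ p(G_b(x),G_b(y))\}.
$$
By Lemma~\ref{lem:fix} the maximum exists and
\begin{equation}\label{eq:easy}
\delta\le c_\Omega\le\tilde k_\Omega.
\end{equation}
The function $\delta$ is invariant under the interchange of the first two coordinates. It is also invariant under the automorphisms \eqref{eq:aut}, because
\begin{equation}\label{eq:cov}
F_{n^{-1}\circ b\circ m^{-1}}(z')=m(F_b(z)),
\end{equation}
and similarly for $G_b$.

Fix distinct points $x,y\in\Omega$. We have to show that $\tilde k_\Omega(x,y)\le\delta(x,y)$. The following observation is the basis of the proof.

\begin{lemma}\label{lem:contr}
Suppose that $s,t\in\HH$ and $p(s,t)\le\delta(x,y)$, or that $s=t\in\widehat\HH$. Then
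$$
p(\phi_x(s),\phi_y(t))\le\delta(x,y)\qquad\text{and}\qquad p(\psi_x(s),\psi_y(t))\le\delta(x,y).
$$
\end{lemma}

\begin{proof}
If the first inequality fails, then some $b\in\BB$ maps $\phi_x(s)$ to $s$ and $\phi_y(t)$ to $t$: take a constant if $s=t$, and use the Schwarz--Pick lemma otherwise. But then $F_b(x)=\phi_x(s)$ and $F_b(y)=\phi_y(t)$, contrary to the definition of $\delta$. The second inequality is symmetric to the first.
\end{proof}

\begin{lemma}\label{lem:normal}
After applying to $x$ and $y$ an automorphism of $\Omega$ which preserves $\delta$, we may assume that for some $R>1$
$$
\delta(x,y)=p(i,iR),\qquad F_b(x)=i,\qquad F_b(y)=iR,
$$
where either $b\equiv\infty$ or $b=\id$.
\end{lemma}

\begin{proof}
If $\delta(x,y)=0$, then Lemma~\ref{lem:contr} gives $\phi_x=\phi_y$ and $\psi_x=\psi_y$, whence $x=y$. So $\delta(x,y)>0$. Interchanging the first two coordinates if necessary, we have $\delta(x,y)=p(u,v)$, where $u=F_b(x)$ and $v=F_b(y)$ for some $b\in\BB$.

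We claim that $b$ can be taken to be an automorphism or a constant from $\RR\cup\{\infty\}$. If $\phi_x$ and $\phi_y$ are both constant, any $b$ will do. Suppose that one of them, say $\phi_y$, is not constant, and that $b$ is of neither kind. Then $p(b(u),b(v))<\delta(x,y)$. Since $\phi_y$ is open and $\phi_y(b(v))=v$, there is a $t$ close to $b(v)$ such that
$$
p(b(u),t)<\delta(x,y)<p(u,\phi_y(t)).
$$
As $u=\phi_x(b(u))$, this contradicts Lemma~\ref{lem:contr}, and the claim follows.

Now choose $m\in\Aut(\HH)$ with $m(u)=i$ and $m(v)=iR$, $R>1$. Then choose $n\in\Aut(\HH)$ such that $n^{-1}\circ b\circ m^{-1}$ is $\infty$ or $\id$, and apply \eqref{eq:cov}.
\end{proof}

From now on $x$ and $y$ are normalized as in Lemma~\ref{lem:normal}. In view of \eqref{eq:easy} and of the claim just proved, Theorems~\ref{thm:main} and~\ref{thm:formula} will follow once we find
\begin{equation}\label{eq:goal}
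f\in\OO(\HH,\Omega)\quad\text{with}\quad f(i)=x,\quad f(iR)=y.
\end{equation}

To handle both points at once, we add, multiply and divide elements of $\CC^2$ coordinatewise, and we identify a number $\tau$ with $(\tau,\tau)$. Put
$$
\lambda:=(i,iR),\qquad Z_j:=(x_j,y_j),\quad j=1,2,3.
$$
For a function $h$ on $\HH$ write $h(\lambda):=(h(i),h(iR))$, and consider the convex cone
$$
\PP:=\{h(\lambda):\ h\in\OO(\HH,\CC),\ \im h\ge0\}.
$$
Each such $h$ is a real constant or maps $\HH$ into $\HH$. So $\PP$ consists of the real numbers and of the pairs $w\in\HH^2$ with $p(w_1,w_2)\le p(i,iR)=\delta(x,y)$. Lemma~\ref{lem:contr} therefore gives
\begin{equation}\label{eq:inv}
\Phi(w):=Z_1-\frac{Z_3}{w+Z_2}\in\PP,\qquad
\Psi(w):=Z_2-\frac{Z_3}{w+Z_1}\in\PP\qquad\text{for }w\in\PP.
\end{equation}

We shall test these inclusions with the real linear functional
$$
\ell(w):=\im w_1-\frac1R\im w_2,\qquad w\in\CC^2.
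$$
It satisfies
\begin{equation}\label{eq:ell}
\ell(1)=\ell(\lambda)=\ell(\lambda^2)=0,\qquad \ell(\lambda^3)=R^2-1>0.
\end{equation}

\begin{lemma}\label{lem:cone}
{\rm(a)} A pair $w\in\CC^2$ lies in $\PP$ if and only if $\ell((\lambda+\tau)^2w)\ge0$ for all $\tau\in\RR$. Moreover, $\ell\ge0$ on $\PP$.

{\rm(b)} If $a\in\CC^2$ and $\ell(aw)\ge0$ for all $w\in\PP$, then $a=q(\lambda)$, where
\begin{equation}\label{eq:q}
q(\zeta)=\alpha(\zeta-\beta)^2+\gamma\quad\text{for some }\alpha,\gamma\ge0,\ \beta\in\RR.
\end{equation}
\end{lemma}

\begin{proof}
(a) We have $\ell((\lambda+\tau)^2w)=A\tau^2+2B\tau+C$, where
$$
A=\ell(w),\qquad B=\re(w_1-w_2),\qquad C=R\im w_2-\im w_1.
$$
This polynomial is non-negative on $\RR$ if and only if both numbers
\begin{align*}
AC-B^2&=\frac{(R-1)^2}{R}\im w_1\im w_2-|w_1-w_2|^2,\\
RA+C&=(R-1)(\im w_1+\im w_2)
\end{align*}
are non-negative, and then $A\ge0$. The two conditions say precisely that either $w_1=w_2\in\RR$, or $w\in\HH^2$ and $p(w_1,w_2)\le p(i,iR)$.

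(b) Since $\pm1\in\PP$, we have $\ell(a)=0$. The vectors $1,\lambda,\lambda^2$ are linearly independent over $\RR$, so they span $\ker\ell$. Hence $a=q(\lambda)$ for a real polynomial $q$ of degree at most two. Let $\tau\in\RR$ and $w:=1/(\tau-\lambda)\in\PP$. Then $(q(\lambda)-q(\tau))w$ is a real polynomial in $\lambda$ of degree at most one, so by \eqref{eq:ell}
$$
0\le\ell(aw)=q(\tau)\ell(w)=q(\tau)\Big(\frac1{\tau^2+1}-\frac1{\tau^2+R^2}\Big).
$$
Thus $q\ge0$ on $\RR$, which gives \eqref{eq:q}.
\end{proof}

\section{Proof of Theorems 1 and 2 -- the case $b\equiv\infty$}\label{sec:infty}

Here $F_b(z)=z_1$, so $Z_1=\lambda$. We determine the form of $Z_3$ from the first inclusion in \eqref{eq:inv}, and that of $Z_2$ from the second.

Let $w\in\PP\setminus\{0\}$ and $\varepsilon>0$. Then $-1/(\varepsilon w)\in\PP$, and hence
$$
\Phi\Big(-\frac1{\varepsilon w}\Big)=\lambda+\frac{\varepsilon Z_3w}{1-\varepsilon Z_2w}\in\PP.
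$$
Applying $\ell$, dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get $\ell(Z_3w)\ge0$. By Lemma~\ref{lem:cone}(b), $Z_3=q(\lambda)$ with $q$ as in \eqref{eq:q}.

Next let $\tau\in\RR$. Since $\Psi(\tau)\in\PP$, Lemma~\ref{lem:cone}(a) gives
$$
0\le\ell\big((\lambda+\tau)^2Z_2-(\lambda+\tau)q(\lambda)\big)
=\ell\big((\lambda+\tau)^2(Z_2-\alpha\lambda)\big).
$$
The equality follows from \eqref{eq:ell}, because $(\zeta+\tau)q(\zeta)-\alpha\zeta(\zeta+\tau)^2$ is a real polynomial of degree at most two. By Lemma~\ref{lem:cone}(a) again, $Z_2-\alpha\lambda\in\PP$. So $Z_2=\alpha\lambda+h(\lambda)$ for some $h$ holomorphic on $\HH$ with $\im h\ge0$. The map
$$
f(\zeta):=(\zeta,\ \alpha\zeta+h(\zeta),\ q(\zeta)),\qquad\zeta\in\HH,
$$
thus satisfies $f(i)=x$ and $f(iR)=y$.

It remains to check that $f(\HH)\subset\Omega$. For $\zeta\in\HH$ we have
$$
|q(\zeta)|-\re q(\zeta)\le\alpha|\zeta-\beta|^2+\gamma-\re q(\zeta)
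=2\alpha(\im\zeta)^2\le2\im f_1(\zeta)\im f_2(\zeta).
$$
The first inequality is an identity if $\alpha\gamma=0$. Otherwise it is strict on all of $\HH$, since $(\zeta-\beta)^2\notin[0,\infty)$. The second is an identity if $h$ is a real constant, and otherwise it too is strict on all of $\HH$. They cannot both be identities, because $f(i)\in\Omega$. Hence $0\le|f_3|-\re f_3<2\im f_1\im f_2$ on $\HH$. In particular $\im f_2>0$, and \eqref{eq:Omega} shows that $f$ satisfies \eqref{eq:goal}.\qed

\section{Proof of Theorems 1 and 2 -- the case $b=\id$}

Now $\Phi(\lambda)=\lambda$. We first show that $\phi_x$ and $\phi_y$ have the same non-negative derivative at their fixed points. Put $a:=(\phi_x'(i),\phi_y'(iR))$. If $w\in\PP$ or $w=-\lambda$, then $\lambda+\varepsilon w\in\PP$ for $0<\varepsilon<1$. By \eqref{eq:inv},
$$
\Phi(\lambda+\varepsilon w)=\lambda+\varepsilon aw+O(\varepsilon^2)\in\PP,
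$$
and so $\ell(aw)\ge0$. Lemma~\ref{lem:cone}(b) gives $a=q(\lambda)$ with $q$ as in \eqref{eq:q}. The choice $w=-\lambda$ then yields $-\alpha(R^2-1)\ge0$, by \eqref{eq:ell}. Thus $\alpha=0$, that is,
$$
\phi_x'(i)=\phi_y'(iR)=\gamma\ge0.
$$

This forces $x$ and $y$ to lie on a common bidisc in $\Omega$. Indeed, let $z$ be either of the two points, and put $u:=F_{\id}(z)$, $v:=G_{\id}(z)$. The equations $\phi_z(u)=u$ and $\psi_z(v)=v$ read
$$
z_3=(z_1-u)(z_2+u)=(z_2-v)(z_1+v).
$$
The difference of the two products is $(u+v)(z_1-u-z_2+v)$, so $z_1-u=z_2-v$. Moreover $\gamma=\phi_z'(u)=(z_1-u)/(z_2+u)$. Hence
$$
z_1-u=z_2-v=\gamma(z_2+u),\qquad (1-\gamma)(z_2+u)=u+v.
$$
Taking imaginary parts in the last equality we see that $\gamma<1$. With $k:=\gamma/(1-\gamma)\ge0$, which is the same for both points, we obtain $z=J(u,v)$, where
$$
J(s,t):=\big(s+k(s+t),\ t+k(s+t),\ k(k+1)(s+t)^2\big).
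$$
For $s,t\in\HH$ we have $J_1,J_2\in\HH$ and $|J_3|-\re J_3=2k(k+1)(\im s+\im t)^2$, so that
$$
2\im J_1\im J_2-(|J_3|-\re J_3)=2\im s\,\im t>0.
$$
Thus $J(\HH^2)\subset\Omega$ by \eqref{eq:Omega}.

Finally, $p(G_{\id}(x),G_{\id}(y))\le\delta(x,y)=p(i,iR)$ by the definition of $\delta$. So there is an $h\in\OO(\HH,\HH)$ with $h(i)=G_{\id}(x)$ and $h(iR)=G_{\id}(y)$. The map $f(\zeta):=J(\zeta,h(\zeta))$ satisfies \eqref{eq:goal}, which completes the proof of both theorems.\qed

\end{document}
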